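\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\thelemma}{S\arabic{lemma}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S_+}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\W}{\mathbb W}
\newcommand{\wto}{\rightsquigarrow}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Sel}{\widehat{\mathcal I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Rank-Based Inference for Anchored Geodesic Analysis\\ of Multivariate Extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
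Anchored geodesic component analysis (AGCA) is computed from rank-standardized data, but its
central limit theorem, due to Quaini and Zhou, assumes known margins. We prove the rank-based
theorem, with an explicit and consistently estimable covariance. It holds in every dimension, for
every angular law, including laws with atoms or mass on faces and axes, and for every smooth
angular average. Beyond regular variation it needs one condition on a thin shell around the radial
threshold. Except under complete dependence, this condition is also necessary for the underlying
linear expansion. It does not follow from the known-margin hypotheses: with regular variation and
no angular bias at all, the rank-based top-\(k\) estimator can converge arbitrarily slowly.
Tapering the radial threshold removes the obstruction. The tapered estimator has a finite-sample
linearization valid for every copula, and it yields confidence intervals under the angular-bias
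condition alone, without regular variation.
\end{abstract}

\section{Introduction}

The direction of a multivariate extreme is meaningful only after the coordinates have been put on a
common scale. In practice this scale is obtained from ranks. Ranking moves every direction, and it
changes which observations count as extreme. When \(k\) extremes are retained, both effects are
typically of order \(k^{-1/2}\), so both belong in a standard error.

\citet{QZ} introduced anchored geodesic component analysis (AGCA), which summarizes the limiting
angular law through the spectrum of an anchored second-moment matrix \(\Sigma_\mu\). They prove a
central limit theorem for the top-\(k\) estimator of \(\Sigma_\mu\) with known, or oracle, margins.
For the rank-based estimator they prove consistency under regular variation. Their rank-based limit
theorem is conditional: it assumes a Gaussian limit for the rank-based tail measure and Hadamard
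differentiability of the top-\(k\) functional, and they point to mass on the axes as a possible
obstacle to the latter. In their simulations, nominal \(95\%\) oracle intervals applied to ranks
have coverage between \(0.878\) and \(1.000\).

This paper gives three results. Theorem~\ref{thm:clt} is the rank-based central limit theorem. It
covers the integral of any \(C^1\) function against the empirical angular measure and places no
restriction on the angular law. Its one hypothesis beyond regular variation concerns a shell of
relative width \(k^{-1/2}\) around the threshold, and the theorem includes a converse showing that
this hypothesis cannot be weakened. The other two results answer the question whether the oracle
hypotheses alone suffice for rank-based inference. For the top-\(k\) estimator they do not, and they
imply no rate of convergence even when regular variation is added (Theorem~\ref{thm:slow}). For an
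estimator with smooth radial weights they do (Theorem~\ref{thm:lin} and Corollary~\ref{cor:taper}).

The closest earlier results are bivariate. \citet{EHP} and \citet{ES} prove weak convergence of the
rank-based empirical angular measure for \(d=2\), and \citet{LS} give its linear expansion. They
treat the whole angular distribution function, assuming that the tail measure has a continuous
density and that the copula density approaches it in \(L^1\) at a suitable rate. In higher
dimensions, \citet{CJLSS} obtain concentration bounds, and we know of no limit distribution for
this estimator. \citet{OW} prove limit theorems for angular moments in any dimension, standardizing
Pareto-type margins by Hill estimators and order statistics. The empirical stable tail dependence
function is a different rank statistic with a well-developed theory. \citet{EKS} show that its
integrals are asymptotically normal without differentiability of the limit, and \citet{BCEV} give
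finite-sample linearizations in high dimensions. Since our test functions are general,
Theorem~\ref{thm:clt} also covers the rank-Pareto version of the second-moment matrix used in
extremal PCA \citep{DS}.

The proofs borrow several ideas. Treating ranks as a random perturbation of the tail region follows
\citet{EHP}, and the split into an angular and a selection term is that of \citet{QZ}. Magnifying
the sample near a boundary is in the spirit of \citet{EK}. Theorem~\ref{thm:lin} adapts to the tail
the classical expansion and projection arguments for rank statistics with smooth scores
\citep{Hajek,RSZ}. All proofs are in the Supplementary Material.

\section{The rank correction: population theory}

Throughout, \(d\ge2\), \(\norm{\cdot}\) is the Euclidean norm for vectors and the Frobenius norm for
matrices, and \(\Sp\) is the set of unit vectors in \([0,\infty)^d\). We write
\(\nu(f)=\int f\,d\nu\), \(\log_+=\max(\log,0)\), \(\wto\) for weak convergence, and
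\(d_{\mathrm{BL}}\) for the bounded-Lipschitz distance. Let \(\mathcal C^1\) consist of the
restrictions to \(\Sp\) of continuously differentiable functions on \(\R^d\). Functions on \(\Sp\)
are always extended by \(h(x):=h(x/\norm x)\). Put \(D_jf(x):=x_j\,\partial f(x)/\partial x_j\). For
\(h\in\mathcal C^1\), the functions \(D_jh\) are continuous, constant on rays, and sum to zero.

\subsection{Tail measure and anchored second moment}

Let \(Y_1,\ldots,Y_n\) be i.i.d.\ vectors with continuous margins \(F_1,\ldots,F_d\). Set
\[
X_{ij}:=\{1-F_j(Y_{ij})\}^{-1},\qquad R_i:=\norm{X_i},\qquad G_i:=X_i/R_i,\qquad
\bar F_R(r):=\Prob[R_1>r].
\]

\begin{assumption}[Regular variation]\label{ass:rv}
The distribution of \(R_1\) is continuous, and \(\mathcal L(R_1/r,G_1\mid R_1>r)\) converges weakly,
as \(r\to\infty\), to the product of the standard Pareto law and a law \(S\) on \(\Sp\).
\end{assumption}

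This is the hypothesis under which \citet{QZ} prove rank-based consistency. For any law \(S\) on
\(\Sp\), let \(\nu_S\) be the image of \(\rho^{-2}d\rho\,S(dg)\) under \((\rho,g)\mapsto\rho g\),
where \(\rho>0\).

Fix an anchor \(\mu\in\Sp\) with positive entries, such as the complete-dependence direction
\(\mu_0:=d^{-1/2}(1,\ldots,1)^\top\). The AGCA target is
\[
\Sigma_\mu:=S(h_\mu),\qquad h_\mu(g):=u_\mu(g)u_\mu(g)^\top,\qquad u_\mu(g):=(I-\mu\mu^\top)g .
\]
Its eigenvalues on \(\mu^\perp\) are \(\lambda_1\ge\cdots\ge\lambda_{d-1}\), with orthonormal
eigenvectors \(b_j\). The main summaries are the total variation \(\tau_\mu:=\tr\Sigma_\mu\), the
explained fraction \(\mathrm{AVE}_{\mu,p}:=\sum_{j\le p}\lambda_j/\tau_\mu\), and the projector
\(P_{\mu,p}:=\sum_{j\le p}b_jb_j^\top\).

\subsection{Influence function and covariance}

For a law \(S\) on \(\Sp\) and \(h\in\mathcal C^1\), put \(\bar h:=h-S(h)\) and
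\(m_S:=d^{-1}\sum_jS(g_j)\ge1/d\). Define
\begin{align}
c_{j,h}(t)&:=\frac1{m_S}\int\Bigl\{g_jD_jh(g)\log_+(t/g_j)+g_j^3\,\bar h(g)\,\I\{g_j\le t\}\Bigr\}S(dg),
\qquad t\ge0,\label{eq:c}\\
\psi_{h,S}(x)&:=\bar h(x)\,\I\{\norm x>1\}-\sum_{j=1}^dc_{j,h}(x_j),\qquad
\Gamma_S(h,h'):=\nu_S(\psi_{h,S}\,\psi_{h',S}).\label{eq:psi}
\end{align}
The integrand in \eqref{eq:c} is zero when \(g_j=0\). The first term of \(\psi_{h,S}\) is the oracle
influence function. In the correction \eqref{eq:c}, the logarithmic term comes from the movement of
the directions, and the indicator term comes from the change in the selected set.

\begin{proposition}[Continuity of the covariance]\label{prop:cont}
For \(h,h'\in\mathcal C^1\), the map \(S\mapsto\Gamma_S(h,h')\) is finite and weakly continuous on
the set of all laws on \(\Sp\).
\end{proposition}

No density enters \eqref{eq:c}, so the covariance can be estimated by inserting an empirical
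angular law. The oracle variance \(S(\bar h^2)\) is neither an upper nor a lower bound for it.

\begin{proposition}[Oracle and rank variances are not ordered]\label{prop:order}
(i) If \(S\) is uniform on the coordinate vectors \(e_1,\ldots,e_d\), then \(\Gamma_S\equiv0\).
(ii) If \(d=2\), \(S\) is uniform on \((a,b)\) and \((b,a)\) with \(a>b>0\), and
\(h=\tr h_{\mu_0}\), then \(S(\bar h^2)=0<\Gamma_S(h,h)\).
\end{proposition}

\section{Rank-based AGCA: estimation and inference}

Let \(k=k_n\to\infty\) with \(k/n\to0\). The rank-Pareto observations are
\[
\widehat X_{ij}:=\frac{n+1}{\#\{l:Y_{lj}\ge Y_{ij}\}},\qquad
\widehat R_i:=\norm{\widehat X_i},\qquad \widehat G_i:=\widehat X_i/\widehat R_i .
\]
Let \(\Sel\) index the \(k\) largest \(\widehat R_i\), with ties broken by any measurable rule. The
empirical angular law and the estimator of \citet{QZ} are
\[
\widehat S_n:=\frac1k\sum_{i\in\Sel}\delta_{\widehat G_i},\qquad
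\widehat\Sigma_\mu:=\widehat S_n(h_\mu).
\]
The dimension is fixed in all asymptotic statements.

\subsection{The top-\(k\) central limit theorem}

Choose \(r_n\) with \(\bar F_R(r_n)=k/n\), and let \(S_n:=\mathcal L(G_1\mid R_1>r_n)\). Near
\(r_n\), ranking changes radii by relative amounts of order \(k^{-1/2}\). The next assumption says
that the tail measure describes the data correctly in a shell of this width.

\begin{assumption}[Threshold regularity]\label{ass:shell}
For every continuous \(\phi:\Sp\to\R\) and every \(s\in\R\),
\[
\frac n{\sqrt k}\,\E\Bigl[\phi(G_1)\bigl(\I\{R_1>r_ne^{-s/\sqrt k}\}-\I\{R_1>r_n\}\bigr)\Bigr]
\to s\,S(\phi).
\]
\end{assumption}

\begin{theorem}[Rank CLT for top-\(k\) angular averages]\label{thm:clt}
Let Assumption~\ref{ass:rv} hold. If Assumption~\ref{ass:shell} holds, then for every
\(h\in\mathcal C^1\),
\begin{equation}\label{eq:expansion}
\sqrt k\,\{\widehat S_n(h)-S_n(h)\}
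=\frac1{\sqrt k}\sum_{i=1}^n\bigl\{\psi_{h,S}(X_i/r_n)-\E[\psi_{h,S}(X_1/r_n)]\bigr\}+o_p(1).
\end{equation}
Any finitely many of these variables converge jointly to a centered Gaussian vector with covariance
\(\Gamma_S\). Conversely, if \(S\ne\delta_{\mu_0}\) and \eqref{eq:expansion} holds for every
\(h\in\mathcal C^1\), then Assumption~\ref{ass:shell} holds.
\end{theorem}

No smoothness of \(S\) is needed because the selection boundary crosses every ray transversally, and
\(\nu_S\) has a density along each ray. Assumption~\ref{ass:shell} follows from either of two
familiar conditions. The first uses the threshold error from the simulation bounds of \citet{QZ},
\[
\varepsilon_r:=d_{\mathrm{BL}}\bigl(\mathcal L(X_1/r\mid R_1>r),\ \nu_S|_{\{\norm x>1\}}\bigr).
\]

\begin{proposition}[Sufficient conditions]\label{prop:suff}
Under Assumption~\ref{ass:rv}, each of the following implies Assumption~\ref{ass:shell}.
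\begin{enumerate}
\item[(a)] \(\sqrt k\,\sup\{\varepsilon_r:\bar F_R(r)\le2k/n\}\to0\).
\item[(b)] \(R_1\) has a density \(p_R\) with \(rp_R(r)/\bar F_R(r)\to1\), and
\(\mathcal L(G_1\mid R_1=r)\wto S\), as \(r\to\infty\).
\end{enumerate}
\end{proposition}

Condition (a) allows continuous laws with a discrete angular limit. Condition (b) does not restrict
\(k\).

\subsection{Spectral inference and plug-in variance}

To center at \(\Sigma_\mu\), we use the bias condition of the oracle theorem. Define
\[
H_\mu(r):=\E[h_\mu(G_1)\mid R_1>r],\qquad
\eta_\mu(t):=\sup\{\norm{H_\mu(r)-\Sigma_\mu}_{\mathrm{op}}:\bar F_R(r)\le t\}.
\]

\begin{assumption}[Angular bias; \citealp{QZ}]\label{ass:bias}
\(\sqrt k\,\eta_\mu(2k/n)\to0\).
\end{assumption}

This also follows from condition (a) of Proposition~\ref{prop:suff}, since \(h_\mu\) is bounded and
Lipschitz on \(\{\norm x\ge1\}\). For symmetric \(A\), write \(h_A:=\tr(Ah_\mu)\).

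\begin{corollary}[Rank-based scalar and spectral inference]\label{cor:agca}
Under Assumptions~\ref{ass:rv}--\ref{ass:bias},
\(\sqrt k(\widehat\Sigma_\mu-\Sigma_\mu)\wto Z\), a centered symmetric Gaussian matrix with
\(\Cov[\tr(AZ),\tr(A'Z)]=\Gamma_S(h_A,h_{A'})\). Let \(\vartheta\) be a real function of symmetric
matrices on \(\mu^\perp\), continuously differentiable near \(\Sigma_\mu\), with gradients \(A\) at
\(\Sigma_\mu\) and \(\widehat A\) at \(\widehat\Sigma_\mu\). Then
\[
\sqrt k\,\{\vartheta(\widehat\Sigma_\mu)-\vartheta(\Sigma_\mu)\}\wto N(0,\sigma^2),\qquad
\widehat\sigma^2:=\Gamma_{\widehat S_n}(h_{\widehat A},h_{\widehat A})\to\sigma^2:=\Gamma_S(h_A,h_A)
\]
in probability. If \(\sigma>0\), the interval
\(\vartheta(\widehat\Sigma_\mu)\pm z_{1-\alpha/2}\,\widehat\sigma/\sqrt k\), with \(z_{1-\alpha/2}\)
the normal quantile, has asymptotic coverage \(1-\alpha\).
\end{corollary}

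The gradient is \(I\) for \(\tau_\mu\) and \(b_jb_j^\top\) for a simple eigenvalue \(\lambda_j\). If
\(\lambda_p>\lambda_{p+1}\), it is \((P_{\mu,p}-\mathrm{AVE}_{\mu,p}I)/\tau_\mu\) for
\(\mathrm{AVE}_{\mu,p}\), and the corollary also covers the entries of \(P_{\mu,p}\). Thus every
oracle limit of \citet{QZ} has a rank-based counterpart. By Proposition~\ref{prop:order}, the
coverage of an uncorrected oracle interval can tend to one or to zero.

\subsection{The oracle hypotheses do not suffice}

The oracle theorem needs only a continuous radius, an angular limit, and
Assumption~\ref{ass:bias}. Under these hypotheses its rank analogue is false, even if regular
variation is added.

\begin{theorem}[Arbitrarily slow convergence]\label{thm:slow}
Let \(d=2\) and \(\mu=\mu_0\). For every intermediate sequence \(k_n\) and every positive sequence
\(\epsilon_n\to0\), there is a distribution that satisfies Assumption~\ref{ass:rv}, has
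\(H_\mu(r)=\Sigma_\mu\) for all large \(r\), and for which
\[
\limsup_{n\to\infty}\Prob\bigl[\norm{\widehat\Sigma_\mu-\Sigma_\mu}_{\mathrm{op}}>\epsilon_n\bigr]>0 .
\]
\end{theorem}

For this distribution the oracle estimator is \(\sqrt k\)-consistent and asymptotically normal
along every intermediate sequence. The construction places a vanishing fraction of the extremes in
a very thin shell at the threshold. Within the shell, the rank errors decide which observations are
selected, and these errors depend on direction.

\subsection{Tapered AGCA under the oracle hypotheses}

Smooth radial weights prevent this effect. The next theorem assumes only continuous margins. In its
statement, derivatives carry the operator norm.

\begin{theorem}[Distribution-free rank linearization]\label{thm:lin}
Let \(n\ge2\) and \(1\le r\le n\). Let \(f:\R^d\to\R^N\) be twice continuously differentiable, vanish
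on \(\{\norm x\le r\}\), and satisfy
\(\norm{f(x)}+\norm x\norm{f'(x)}+\norm x^2\norm{f''(x)}\le L\). Put
\[
f^\sharp(y):=f(y)-\sum_{j=1}^d\E\bigl[D_jf(X_1)\,(X_{1j}\I\{y_j\ge X_{1j}\}-1)\bigr].
\]
Then \(\E[f^\sharp(X_1)]=\E[f(X_1)]\) and, for a universal constant \(C\),
\[
\E\Bigl\lVert\sum_{i=1}^nf(\widehat X_i)-\sum_{i=1}^nf^\sharp(X_i)\Bigr\rVert\le CLd\log(en/r).
\]
\end{theorem}

Fix a nondecreasing \(C^2\) function \(w\) with \(w=0\) on \([0,1]\) and \(w=1\) on \([2,\infty)\).
Define the tapered estimator, with \(0/0:=0\), by
\[
\widetilde\Sigma_\mu:=\frac{\sum_iw(\widehat R_i/r)\,h_\mu(\widehat G_i)}{\sum_iw(\widehat R_i/r)},
\qquad r:=dn/k .
\]
For standard errors we use the method of batch means; see \citet{IM}. Fix \(J\ge2\) and form \(J\)
disjoint blocks of size \(\lfloor n/J\rfloor\). Let \(\widetilde\Sigma_\mu^{(l)}\) be the same
estimator on block \(l\), with ranks computed within the block and the same \(r\).

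\begin{corollary}[Inference without regular variation]\label{cor:taper}
Suppose only that Assumption~\ref{ass:bias} holds for some matrix \(\Sigma_\mu\). There are centered
Gaussian matrices \(Z_n\) with bounded covariances such that
\[
d_{\mathrm{BL}}\bigl(\mathcal L(\sqrt k(\widetilde\Sigma_\mu-\Sigma_\mu)),\mathcal L(Z_n)\bigr)\to0 .
\]
Let \(\vartheta\) and \(A\) be as in Corollary~\ref{cor:agca}, with
\(\liminf_n\Var[\tr(AZ_n)]>0\). If \(s_J^2\) is the sample variance of the
\(\vartheta(\widetilde\Sigma_\mu^{(l)})\), with divisor \(J-1\), then
\(\sqrt J\{\vartheta(\widetilde\Sigma_\mu)-\vartheta(\Sigma_\mu)\}/s_J\) converges weakly to
Student's \(t_{J-1}\).
\end{corollary}

\section{Discussion}

Estimating the margins changes the AGCA covariance by the explicit correction \eqref{eq:c}. Atoms,
faces and axes cause no further difficulty. The sensitive ingredient is the sharp radial cutoff. One
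can keep it and impose Assumption~\ref{ass:shell}, or taper it and assume no more than the oracle
theory does.

The converse in Theorem~\ref{thm:clt} concerns the expansion \eqref{eq:expansion}; it does not
exclude other limit laws when Assumption~\ref{ass:shell} fails. Under full asymptotic independence
the limit is degenerate, and intervals would need a finer analysis. Indicator test functions, serial
dependence, and the numerical performance of the intervals are not studied here.

\clearpage
\begin{center}{\Large Supplementary Material}\end{center}
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Proofs}

The constant \(C\) may change from line to line. We abbreviate ``with probability tending to one''
by w.h.p.

\subsection{Influence function and covariance}

\begin{lemma}[Envelope and convergence of second moments]\label{lem:mom}
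Let \(h,h'\in\mathcal C^1\). Then \(|\psi_{h,S}(x)|\le C\log(1+\norm x)\), uniformly in \(S\).
Suppose that \(S_n'\wto S\) and that, for every \(c>0\), the measures \(\nu_n'\) converge weakly to
\(\nu_S\) on \(\{\norm x>c\}\) and satisfy \(\nu_n'(\norm x>c)\le C/c\). Then
\(\nu_n'(\psi_{h,S_n'}\psi_{h',S_n'})\to\Gamma_S(h,h')<\infty\).
\end{lemma}

\begin{proof}
For \(0\le g_j\le1\), both \(g_j\log_+(t/g_j)\) and \(g_j^3\I\{g_j\le t\}\) are at most
\(2\log(1+t)\). This gives the envelope. The integrand in \eqref{eq:c} is jointly continuous in
\((g,t)\) except where \(g_j=t>0\). Hence \(\psi_{h,S_n'}(x^{(n)})\to\psi_{h,S}(x)\) whenever
\(x^{(n)}\to x\), unless \(\norm x=1\) or some \(x_j\) is a positive atom of \(g_j\) under \(S\).
The exceptional set meets each ray in countably many points, so it is \(\nu_S\)-null. The extended
continuous mapping theorem gives convergence of the integrals over \(\{1/M<\norm x\le M\}\). By the
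envelope and the tail bound, the complement contributes \(O(M^{-1}\log^2M)\), uniformly in \(n\) and
also in the limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cont}]
Apply Lemma~\ref{lem:mom} with \(\nu_n'=\nu_{S_n'}\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
(i) We have \(D_lh(e_j)=0\) for \(l\ne j\), and hence also for \(l=j\). As \(m_S=1/d\), this gives
\(c_{j,h}(t)=\bar h(e_j)\I\{t\ge1\}\). So \(\psi_{h,S}(\rho e_j)=0\) for \(\rho\ne1\).

(ii) Here \(h(g)=1/2-g_1g_2\) is constant on the support of \(S\). On that support,
\(\sum_jg_jD_jh(g)=ab(a^2-b^2)(a-b)>0\). Thus \(\psi_{h,S}(\rho g)/\log\rho\) has a negative limit as
\(\rho\to\infty\) for both support points, and \(\Gamma_S(h,h)>0\).
\end{proof}

\subsection{Rank errors and the selected set}

Put \(\delta_{ij}:=X_{ij}/\widehat X_{ij}-1\). The first lemma holds for every copula.

\begin{lemma}[Radial and rank-error bounds]\label{lem:basic}
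For \(0<r\le r'\) and \(0<a<1\),
\[
\bar F_R(r)\le\frac{2d}r,\qquad \E[R_1^a\I\{R_1>r\}]\le\frac{2d\,r^{a-1}}{1-a},\qquad
\E[R_1\I\{r<R_1\le r'\}]\le2d\log\frac{er'}r .
\]
Moreover,
\begin{equation}\label{eq:delta}
\delta_{ij}=\frac1{n+1}\sum_{l\ne i}\bigl(X_{ij}\I\{X_{lj}\ge X_{ij}\}-1\bigr)+\frac{X_{ij}-2}{n+1},
\end{equation}
and \(\E[\delta_{ij}^4\mid X_i]\le C(X_{ij}/n)^2\) on \(\{X_{ij}\le n\}\), with \(C\) universal.
\end{lemma}

\begin{proof}
We have \(\bar F_R(r)\le\sum_j\E[\min(1,X_{1j}^2/r^2)]\le2d/r\). Integration by parts gives the next
two bounds. Identity \eqref{eq:delta} restates the definition of \(\widehat X_{ij}\). Given \(X_i\),
with \(X_{ij}=x\), its summands are independent and centered, with second and fourth moments at most
\(x\) and \(x^3\). Their sum has fourth moment at most \(3n^2x^2+nx^3\), and \(|x-2|\le x\).
\end{proof}

For the rest of this subsection and the next, Assumption~\ref{ass:rv} holds. Write \(\nu=\nu_S\),
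\(m=m_S\), \(\psi_h=\psi_{h,S}\), and
\[
x_i:=X_i/r_n,\qquad \nu_n:=\frac nk\mathcal L(X_1/r_n),\qquad m_n:=\frac n{kr_n},\qquad
\W_n(f):=\frac1{\sqrt k}\sum_{i=1}^n\{f(x_i)-\E[f(x_i)]\}.
\]
Then \(\nu_n\to\nu\) weakly on each set \(\{\norm x>c\}\). In particular
\(m_n=\nu_n(\{x:x_j\ge1\})\to S(g_j)\). Hence \(S(g_j)=m\) for all \(j\), \(m_n\to m\), and
\(\nu_n(\norm x>c)\le C/c\) by Lemma~\ref{lem:basic}. Lemma~\ref{lem:mom} gives
\(\nu_n(\psi_h^2)\to\Gamma_S(h,h)\), \(\nu_n(\psi_h^4)=O(1)\), and
\(\E|\psi_h(X_1/r_n)|\le C\,\E[(R_1/r_n)^{3/4}]=o(\sqrt{k/n})\). By Lyapunov's theorem,
\begin{equation}\label{eq:linear-clt}
\W_n(\psi_h)\wto N(0,\Gamma_S(h,h)).
\end{equation}
The convergence is joint over finitely many \(h\), because \(h\mapsto\psi_h\) is linear.

For \(t\ge0\) and \(g\in\Sp\), define
\begin{gather*}
\beta_{n,j}(t):=-\frac t{m_n}\W_n(\I\{x_j\ge t\}),\qquad z_n:=\W_n(\I\{\norm x>1\}),\\
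B_n(g):=\sum_jg_j^2\beta_{n,j}(g_j),\qquad a_n(g):=B_n(g)-S(B_n)-z_n .
\end{gather*}
Let \(W\) be the centered Gaussian process on \(L^2(\nu)\) with covariance \(\nu(ff')\). Define
\(\beta_j,z,B,a\) by the same formulas with \(W\) and \(m\). Each \(\beta_j\) is a Brownian motion
with variance \(t/m\), which we take to be continuous. For every \(M\),
\begin{equation}\label{eq:beta}
(\beta_{n,1},\ldots,\beta_{n,d},z_n)\wto(\beta_1,\ldots,\beta_d,z)
\quad\text{in }\ell^\infty([0,M])^d\times\R .
\end{equation}
Indeed, the finite-dimensional laws converge by Lindeberg's theorem. Tightness on \([c,M]\) follows
from the classical convergence of the univariate tail empirical process to Brownian motion
\citep[Section~9.1]{Res}. Near zero, recall that the ratio of a uniform empirical distribution
function to the identity is a reverse martingale. Thus \(\beta_{n,j}\) is a martingale with
\(\E[\beta_{n,j}(t)^2]\le t/m_n\), and Doob's inequality gives
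\(\E[\sup_{t\le c}\beta_{n,j}(t)^2]\le4c/m_n\).

It follows that \(B_n\wto B\) and \(a_n\wto a\) in \(\ell^\infty(\Sp)\). We will use the following
\emph{finite-net property} of these processes, which is a consequence of the tightness and
continuity of their limits. For each \(\gamma>0\) there is a finite set of continuous functions such
that, for large \(n\), the process is uniformly within \(\gamma\) of one of them with probability at
least \(1-\gamma\).

Let \(\widehat r\) be the \(k\)th largest \(\widehat R_i\), and put
\(s_i:=\sqrt k\log(R_i/r_n)\) and \(q_n:=\sqrt k\log(\widehat r/r_n)\).

\begin{lemma}[The selected set]\label{lem:sel}
The sets \(\Sel\) and \(\{i:s_i>0\}\) differ by \(o_p(k)\) indices. For every \(\gamma>0\), w.h.p.,
\begin{equation}\label{eq:sel}
\{i:s_i+B_n(G_i)>q_n+\gamma\}\subset\Sel\subset\{i:s_i+B_n(G_i)>q_n-\gamma\}.
\end{equation}
\end{lemma}

\begin{proof}
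We have the identity \(X_{ij}/\widehat X_{ij}=\frac n{n+1}\{1-k^{-1/2}\beta_{n,j}(x_{ij})\}\). For
fixed \(M\), it gives
\begin{equation}\label{eq:logratio}
\sqrt k\log(\widehat X_{ij}/X_{ij})=\beta_{n,j}(x_{ij})+o_p(1)=O_p(1),
\quad\text{uniformly over }\norm{x_i}\le M.
\end{equation}
If \(\norm{x_i}>3\sqrt d\), then some \(x_{ij}>3\). Since
\(\#\{l:x_{lj}\ge3\}=(1+o_p(1))n/(3r_n)\), w.h.p.\ all such \(i\) have \(\widehat R_i>2r_n\). Also
\(k^{-1}\#\{i:\norm{x_i}>c\}\to1/c\) in probability for each \(c>0\). These facts and
\eqref{eq:logratio} with \(M=3\sqrt d\) imply \(\widehat r/r_n\to1\), that is, \(q_n=o_p(\sqrt k)\).

Choose a deterministic \(\ell_n=o(\sqrt k)\) with \(|q_n|+1=o_p(\ell_n)\). W.h.p., all three sets in
\eqref{eq:sel} agree with \(\{i:s_i>0\}\) outside the band \(\{i:|s_i|\le\ell_n\}\). The band
contains \(o_p(k)\) indices. Inside it, \eqref{eq:logratio} and the asymptotic equicontinuity in
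\eqref{eq:beta} give \(\sqrt k\log(\widehat R_i/r_n)=s_i+B_n(G_i)+o_p(1)\) uniformly. The claim
follows from \(\{i:\widehat R_i>\widehat r\}\subset\Sel\subset\{i:\widehat R_i\ge\widehat r\}\).
\end{proof}

For bounded functions \(\phi\) and \(v\) on \(\Sp\), define
\begin{align*}
\Delta_n(\phi)&:=k^{-1/2}\sum_i\phi(G_i)\bigl(\I\{i\in\Sel\}-\I\{s_i>0\}\bigr),\\
T_n(\phi,v)&:=k^{-1/2}\sum_i\phi(G_i)\bigl(\I\{s_i+v(G_i)>0\}-\I\{s_i>0\}\bigr).
\end{align*}
Note that \(\Delta_n(1)=-z_n\). For \(\phi\ge0\), \(T_n(\phi,v)\) is nondecreasing in \(v\), and
\eqref{eq:sel} gives, w.h.p.,
\begin{equation}\label{eq:sandwich}
T_n(\phi,B_n-q_n-\gamma)\le\Delta_n(\phi)\le T_n(\phi,B_n-q_n+\gamma).
\end{equation}
For a constant \(s\), the variance of \(T_n(\phi,s)\) is at most
\(\norm\phi_\infty^2\,\nu_n(|\log\norm x|\le|s|/\sqrt k)\to0\). Therefore
\begin{equation}\label{eq:lln}
T_n(\phi,s)=\E[T_n(\phi,s)]+o_p(1).
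\end{equation}
In this notation, Assumption~\ref{ass:shell} states that \(\E[T_n(\phi,s)]\to sS(\phi)\).

\begin{lemma}[Reduction to the selection term]\label{lem:red}
For every \(h\in\mathcal C^1\),
\[
\sqrt k\,\{\widehat S_n(h)-S_n(h)\}=\W_n(\psi_h)+\{\Delta_n(h)-S(ha_n)\}+o_p(1).
\]
\end{lemma}

\begin{proof}
The left side equals \(\W_n(\bar h\,\I\{\norm x>1\})+\Delta_n(\bar h)+V_n\), where
\(V_n:=k^{-1/2}\sum_{i\in\Sel}\{h(\widehat X_i)-h(X_i)\}\). We claim that
\begin{equation}\label{eq:angular}
V_n=V_n^0+o_p(1),\qquad V_n^0:=\sum_j\int_{\norm x>1}D_jh(x)\,\beta_{n,j}(x_j)\,\nu(dx).
\end{equation}
First consider indices with \(\norm{x_i}\le M\). By \eqref{eq:logratio} and uniform continuity of
\(D_jh\) on \(\Sp\),
\[
\sqrt k\{h(\widehat X_i)-h(X_i)\}=\sum_jD_jh(x_i)\beta_{n,j}(x_{ij})+o_p(1)=O_p(1)
\]
uniformly. By Lemma~\ref{lem:sel}, we may replace \(\Sel\) by \(\{i:\norm{x_i}>1\}\) in this part of
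\(V_n\). On \(\{1<\norm x\le M\}\), the integral of any fixed continuous function against
\(k^{-1}\sum_i\delta_{x_i}\) converges in probability to its \(\nu\)-integral, by Chebyshev's
inequality. The finite-net property now shows that the parts of \(V_n\) and \(V_n^0\) with
\(\norm x\le M\) differ by \(o_p(1)\).

For the other indices, \(|h(\widehat X_i)-h(X_i)|\le C\min(1,\sum_j|\delta_{ij}|)\). By
Lemma~\ref{lem:basic}, the conditional mean of this bound given \(X_i\) is at most
\(C\sqrt{R_i/n}\). So this part of \(V_n\) has \(L^1\) norm at most
\(C\sqrt{n/k}\,\E[R_1^{1/2}\I\{R_1>Mr_n\}]\le CM^{-1/2}\). The same bound holds for the
corresponding part of \(V_n^0\), because \(\E|\beta_{n,j}(t)|\le C\sqrt t\). Letting \(M\to\infty\)
proves \eqref{eq:angular}.

Since \(\int_1^\infty\rho g_j\I\{t\ge\rho g_j\}\rho^{-2}d\rho=g_j\log_+(t/g_j)\), Fubini's theorem
gives
\[
V_n^0+S(\bar hB_n)=-\frac m{m_n}\,\W_n\Bigl(\sum_jc_{j,h}(x_j)\Bigr).
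\]
The last \(\W_n\) term has bounded variance, and \(m/m_n\to1\). Finally, \(\Delta_n(1)=-z_n\) gives
\(\Delta_n(\bar h)-S(\bar hB_n)=\Delta_n(h)-S(ha_n)\).
\end{proof}

\subsection{The top-\(k\) CLT and plug-in inference}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By Lemma~\ref{lem:red}, the expansion \eqref{eq:expansion} holds for all \(h\in\mathcal C^1\) if and
only if
\begin{equation}\label{eq:key}
\Delta_n(\phi)=S(\phi a_n)+o_p(1)\qquad\text{for all }\phi\in\mathcal C^1 .
\end{equation}
The Gaussian limit then follows from \eqref{eq:linear-clt}.

\emph{Sufficiency.} By Assumption~\ref{ass:shell} and \eqref{eq:lln}, \(T_n(\phi,s)\to sS(\phi)\) in
probability for constants \(s\). Let \(\phi\ge0\) and \(v\) be continuous. Take a finite continuous
partition of unity \((\chi_l)\), and let \(v_l^-\) and \(v_l^+\) be the minimum and maximum of \(v\)
on the support of \(\chi_l\). Then
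\[
\sum_lT_n(\phi\chi_l,v_l^-)\le T_n(\phi,v)\le\sum_lT_n(\phi\chi_l,v_l^+).
\]
Refining the partition gives \(T_n(\phi,v)\to S(\phi v)\) in probability. By monotonicity in \(v\),
\(T_n(\phi,v_n)=S(\phi v_n)+o_p(1)\) for any random \(v_n\) with the finite-net property.

Next, \(q_n=O_p(1)\). Indeed, on the event \(q_n>\norm{B_n}_\infty+1+M\), inequality
\eqref{eq:sandwich} with \(\gamma=1\) gives \(-z_n\le T_n(1,-M)=-M+o_p(1)\). This has small
probability when \(M\) is large. The lower tail is symmetric. So \(B_n-q_n\pm\gamma\) has the
finite-net property. Letting \(\gamma\downarrow0\) in \eqref{eq:sandwich} gives
\(\Delta_n(\phi)=S(\phi(B_n-q_n))+o_p(1)\), first for \(\phi\ge0\) and then for all \(\phi\) by
linearity. The case \(\phi=1\) gives \(q_n=S(B_n)+z_n+o_p(1)\), and \eqref{eq:key} follows.

\emph{Necessity.} We first show that \((a(g),a(g'))\) has a nonsingular covariance whenever
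\(g\in\operatorname{supp}S\) and \(g'\in\Sp\setminus\{g\}\). We have \(B(g)=W(\zeta_g)\) and
\(a(g)=W(\xi_g)\), where
\[
\zeta_g(x):=-\frac1m\sum_jg_j^3\,\I\{x_j\ge g_j\},\qquad
\xi_g(x):=\zeta_g(x)-\int\zeta_{g''}(x)\,S(dg'')-\I\{\norm x>1\}.
\]
Since \(\nu(\zeta_g)=-\sum_jg_j^2=-1\), we get \(\nu(\xi_g)=-1\) for every \(g\in\Sp\). A linear
dependence between \(\xi_g\) and \(\xi_{g'}\) would therefore force \(\zeta_g=\zeta_{g'}\)
\(\nu\)-almost everywhere. Take \(\rho>1\) close to one. On a neighborhood of \(\rho g\),
\[
m(\zeta_{g'}-\zeta_g)=\sum_jg_j^3-\sum_{j:\,g_j'\le g_j}(g_j')^3>0,
\]
because \(g_j'<g_j\) for some \(j\). This neighborhood has positive \(\nu\)-measure, which proves
nonsingularity.

Now assume \eqref{eq:key} and \(S\ne\delta_{\mu_0}\). As \(S(g_j)=m\) for all \(j\), the law \(S\)
is not a point mass. Fix \(s\in\R\), \(\gamma>0\) and \(g'\in\Sp\), and choose
\(g\in\operatorname{supp}S\) with \(g\ne g'\). By nonsingularity, continuity of \(a\), and the
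portmanteau theorem, there are compact neighborhoods \(U\) of \(g\) and \(U'\) of \(g'\) such that
both events
\[
E_n^\pm:=\{\gamma/2<\pm a_n<\gamma\text{ on }U,\ \ |a_n-s|<\gamma\text{ on }U'\}
\]
satisfy \(\liminf_n\Prob[E_n^\pm]>0\). Put \(t_n:=q_n-S(B_n)-z_n\), so that \(B_n-q_n=a_n-t_n\). Let
\(\phi_0,\phi\in\mathcal C^1\) be nonnegative and supported in \(U\) and \(U'\), respectively, with
\(S(\phi_0)>0\).

On \(E_n^+\), outside an event of vanishing probability, \eqref{eq:key} gives
\(\Delta_n(\phi_0)>0\). By \eqref{eq:sandwich}, the function \(a_n-t_n+\gamma\) is then positive
somewhere on \(U\), so \(t_n<2\gamma\). It follows that
\[
T_n(\phi,s-4\gamma)\le T_n(\phi,a_n-t_n-\gamma)\le\Delta_n(\phi)\le(s+\gamma)S(\phi)+o_p(1).
\]
On \(E_n^-\), the same reasoning gives \(t_n>-2\gamma\) and
\(T_n(\phi,s+4\gamma)\ge(s-\gamma)S(\phi)-o_p(1)\). The probabilities of \(E_n^\pm\) stay away from
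zero, so \eqref{eq:lln} yields the deterministic bounds
\[
\limsup_n\E[T_n(\phi,s-4\gamma)]\le(s+\gamma)S(\phi),\qquad
\liminf_n\E[T_n(\phi,s+4\gamma)]\ge(s-\gamma)S(\phi).
\]
Finitely many interiors of such sets \(U'\) cover \(\Sp\). A smooth partition of unity extends both
bounds to all nonnegative \(\phi\in\mathcal C^1\). Since \(s\) and \(\gamma\) are arbitrary,
\(\E[T_n(\phi,s)]\to sS(\phi)\) on \(\mathcal C^1\). This extends to continuous \(\phi\) by uniform
approximation, because \(|\E[T_n(\phi,s)]|\le\norm\phi_\infty|\E[T_n(1,s)]|\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:suff}]
Put \(r_n':=r_ne^{-s/\sqrt k}\). Regular variation gives \(\bar F_R(r_n')\sim k/n\).

(a) Both \(\varepsilon_{r_n}\) and \(\varepsilon_{r_n'}\) are \(o(k^{-1/2})\). Let \(\chi\ge0\) be
smooth and supported in \([2,3]\), with \(\int\chi(\rho)\rho^{-2}d\rho=1\), and put
\(\Psi(r):=\E[\chi(R_1/r)]\). Then \(\Psi(r)=\bar F_R(r)\{1+O(\varepsilon_r)\}\) and
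\[
-r\Psi'(r)=\E[(R_1/r)\chi'(R_1/r)]\sim\bar F_R(r)\int\chi'(\rho)\rho^{-1}d\rho=\bar F_R(r).
\]
So \(d\log\Psi/d\log r\to-1\), and \(\bar F_R(r_n')/\bar F_R(r_n)=1+s/\sqrt k+o(k^{-1/2})\). For
Lipschitz \(\phi\), we also have
\(\E[\phi(G_1)\I\{R_1>r\}]=\bar F_R(r)\{S(\phi)+O(\varepsilon_r)\}\). Subtracting the values at
\(r_n'\) and \(r_n\) proves the claim for such \(\phi\). Continuous \(\phi\) follow by uniform
approximation as above.

(b) The expression in Assumption~\ref{ass:shell} is
\(\sqrt k\int_{r_n'}^{r_n}\E[\phi(G_1)\mid R_1=r]\,(n/k)rp_R(r)\,dr/r\). Uniformly on the range of
integration, the conditional mean tends to \(S(\phi)\) and \((n/k)rp_R(r)\) tends to one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:agca}]
Assumption~\ref{ass:bias} gives \(S_n(h_\mu)=\Sigma_\mu+o(k^{-1/2})\). Theorem~\ref{thm:clt} and the
delta method give the limit laws. Since \(\widehat S_n(h)\to S(h)\) in probability for all
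\(h\in\mathcal C^1\), we have \(\widehat S_n\wto S\) in probability. Proposition~\ref{prop:cont},
bilinearity, and \(\widehat A\to A\) give \(\widehat\sigma^2\to\sigma^2\). The coverage statement
follows from Slutsky's lemma.
\end{proof}

\subsection{Arbitrarily slow convergence}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
We mix two angular laws with the same second moments. The first carries radial spikes, and the
second restores the Pareto margins.

\emph{Step 1: a family of distributions.} Write \(g=(\cos(\pi/4+\theta),\sin(\pi/4+\theta))\), so
that \(h:=\tr h_{\mu_0}=\sin^2\theta\). Let \(S_0\) be uniform in \(\theta\) on the union of
\[
\mathcal A_{\mathrm{in}}:=\{0.1\le|\theta|\le0.2\}\qquad\text{and}\qquad
\mathcal A_{\mathrm{out}}:=\{0.3\le|\theta|\le0.4\}.
\]
Let \(S_1\) be uniform on the two angles \(\pm\theta_1\) with \(\sin^2\theta_1=S_0(h)\). For
\(\iota=0,1\), define \((K_\iota\sigma)(v):=\int g_1\sigma(v-\log g_1)\,S_\iota(dg)\). The operator
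\(K_0\) is convolution with a bounded, compactly supported function, so it maps \(L^1(\R)\)
boundedly into \(C_0(\R)\). The operator \(K_1\) is a sum of two translations with unequal positive
weights, so it is invertible on \(C_0(\R)\) by a Neumann series. Thus
\(\norm{K_1^{-1}K_0\omega}_\infty\le C_*\norm\omega_1\) for some constant \(C_*\).

For \(\omega\ge0\) with \(\norm\omega_1\le1/(2C_*)\), put \(\sigma_0:=1+\omega\) and
\(\sigma_1:=1-K_1^{-1}K_0\omega\in[1/2,3/2]\). In the coordinates \(x=e^ug\), define
\[
\Lambda_\omega(dx):=c\,e^{-u}\{\sigma_0(u)S_0(dg)+\sigma_1(u)S_1(dg)\}\,du,\qquad
1/c:=S_0(g_1)+S_1(g_1).
\]
The logarithm of the first coordinate has density \(ce^{-v}(K_0\sigma_0+K_1\sigma_1)(v)=e^{-v}\), and
by symmetry so does that of the second. Restrict \(\Lambda_\omega\) to \(\{\norm x>4\}\). The
restriction lives on \([1,\infty)^2\), because \(g_1,g_2>1/4\) for \(|\theta|\le0.4\). Its two
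margins fall short of the standard Pareto law by the same absolutely continuous measure on
\([1,4]\). Put this missing mass on the diagonal. The result is a law for \(X_1\) with standard
Pareto margins and continuous radius, which equals \(\Lambda_\omega\) on \(\{\norm x>4\sqrt2\}\).

As \(u\to\infty\), we have \(\int_u^\infty\omega\to0\) and \(\sigma_1(u)\to1\). So
Assumption~\ref{ass:rv} holds with \(S=(S_0+S_1)/2\) and \(\bar F_R(r)\sim2c/r\). For large \(r\),
the law of \(G_1\) given \(R_1>r\) is a mixture of \(S_0\) and \(S_1\). Since \(h_{\mu_0}\) is \(h\)
times a fixed rank-one projector, \(H_\mu(r)=\Sigma_\mu\) for large \(r\), and
\(\norm{\widehat\Sigma_\mu-\Sigma_\mu}_{\mathrm{op}}=|\widehat S_n(h)-S(h)|\).

\emph{Step 2: the spikes.} Choose a subsequence \(n_l\), and put
\(\alpha_l:=\epsilon_{n_l}^{1/2}+k_{n_l}^{-1/4}\). Let \(n_l\) grow so fast that
\(\sum_l\alpha_l\le1/(2C_*)\) and \(\sum_{l'>l}\alpha_{l'}=o(\alpha_l)\). Let \(\omega_l\) be
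constant on \([u_l-1/k_{n_l},u_l+1/k_{n_l}]\) and zero elsewhere, with integral \(\alpha_l\). Choose
the centers recursively so that
\[
\Lambda_{\omega_1+\cdots+\omega_l}(\norm x>e^{u_l})=k_{n_l}/n_l .
\]
This is possible because the left side is continuous in \(u_l\) and lies between two fixed positive
multiples of \(e^{-u_l}\). For the same reason, we may arrange \(u_{l+1}>u_l+5\) by letting \(n_l\)
grow fast enough. Take \(\omega:=\sum_l\omega_l\).

From now on \(n=n_l\) and \(\alpha=\alpha_l\), so \(\alpha\sqrt k\to\infty\). Call an observation a
\emph{spike point} if it is drawn from the mixture component \(ce^{-u}\omega_l(u)\,du\,S_0(dg)\).
This component has mass \((1/2+o(1))\alpha k/n\). Taking the later spikes into account,
\(\bar F_R(e^{u_l})=(1+o(\alpha))k/n\). Hence \(\log r_n\) lies in the support of \(\omega_l\) and
splits the component into asymptotically equal halves. All spike points have \(|s_i|\le2/\sqrt k\).
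Those with \(s_i>0\), those with \(s_i\le0\), and those with \(G_i\in\mathcal A_{\mathrm{in}}\) each
number \((1/4+o_p(1))\alpha k\).

\emph{Step 3: biased selection.} By Step~2, \(T_n(1,\pm1)\to\pm\infty\) in probability. Since
\(\Delta_n(1)=O_p(1)\), inequality \eqref{eq:sandwich} gives \(|q_n|\le\norm{B_n}_\infty+2\) w.h.p.
By \eqref{eq:sel}, the sets \(\Sel\) and \(\{i:s_i>0\}\) then differ only where
\(|s_i|\le2\norm{B_n}_\infty+3\). This region contains \(O_p(\sqrt k)\) observations that are not
spike points. Consequently \(\Sel\) contains \((1/4+o_p(1))\alpha k\) spike points.

Let \(E_n\) be the event
\(\inf_{\mathcal A_{\mathrm{in}}}B_n>\sup_{\mathcal A_{\mathrm{out}}}B_n+1\). On \(E_n\), by
\eqref{eq:sel} with \(\gamma=1/4\), no outer spike point is selected unless all inner ones are. So
the selected spike points coincide with the inner ones up to \(o_p(\alpha k)\) indices. As
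\(S_0(\bar h)=0\), the spike points with \(s_i>0\) contribute \(o_p(\alpha\sqrt k)\) to
\(\Delta_n(\bar h)\). Lemma~\ref{lem:red} now gives, on \(E_n\),
\[
\widehat S_n(h)-S(h)=k^{-1/2}\Delta_n(\bar h)+O_p(k^{-1/2})
=\alpha\bigl\{\tfrac12S_0(\bar h\,\I_{\mathcal A_{\mathrm{in}}})+o_p(1)\bigr\}.
\]
The constant in braces is negative, and \(\alpha/\epsilon_n\to\infty\).

It remains to show that \(\liminf\Prob[E_n]>0\). Let
\(f(x):=-\norm x^{-1}\I\{\norm x>1/4\}\), which lies in \(L^2(\nu)\). For \(|\theta|\le0.4\), using
\(S(g_j^2)=1/2\),
\[
\Cov[B(g),W(f)]=\frac1m\sum_jg_j^3\int\frac{\I\{x_j\ge g_j\}}{\norm x}\,\nu(dx)
=\frac{g_1+g_2}{4m}=\frac{\sqrt2\cos\theta}{4m}.
\]
On this arc, \(B\) is therefore a positive multiple of \(W(f)\cos\theta\) plus a continuous process
independent of \(W(f)\). The values of \(\cos\theta\) on \(\mathcal A_{\mathrm{in}}\) exceed those on
\(\mathcal A_{\mathrm{out}}\) by a fixed amount, and \(W(f)\) is unbounded. Hence
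\(\inf_{\mathcal A_{\mathrm{in}}}B>\sup_{\mathcal A_{\mathrm{out}}}B+1\) with positive probability.
The portmanteau theorem completes the proof.
\end{proof}

\subsection{Tapered AGCA}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Take \(L=1\) and put \(D:=d\log(en/r)\ge1\). All constants in this proof are universal.

\emph{Step 1: Taylor expansion.} Define
\[
M_i:=\sum_jD_jf(X_i)\delta_{ij},\qquad
Q_i:=\Bigl(\sum_jG_{ij}^2\delta_{ij}^4\Bigr)^{1/2}\ge\sum_jG_{ij}^2\delta_{ij}^2 .
\]
Then \(\norm{M_i}\le Q_i^{1/2}\I\{R_i>r\}\). Call \(i\) good if \(\max_j|\delta_{ij}|\le1/2\), and
bad otherwise. For good \(i\), the points between \(X_i\) and \(\widehat X_i\) have norm in
\([2R_i/3,2R_i]\), and
\[
\widehat X_{ij}-X_{ij}=-X_{ij}\delta_{ij}+X_{ij}\delta_{ij}^2/(1+\delta_{ij}).
\]
Taylor's formula gives \(\norm{f(\widehat X_i)-f(X_i)+M_i}\le CQ_i\I\{R_i>r/2\}\). For bad \(i\), and
for \(R_i>n\), use \(\norm f\le1\) and \(Q_i^{1/2}\le1+Q_i\). In all cases,
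\[
\norm{f(\widehat X_i)-f(X_i)+M_i\I\{R_i\le n\}}
\le C\bigl(\I\{i\text{ bad}\}+\I\{R_i>n\}+Q_i\I\{r/2<R_i\le n\}\bigr).
\]
Lemma~\ref{lem:basic} gives
\(\Prob[i\text{ bad}]\le C\sum_j\E[\min(1,X_{ij}^2/n^2)]\le Cd/n\) and \(\Prob[R_i>n]\le2d/n\). It
also gives \(\E[Q_i\mid X_i]\le CR_i/n\) on \(\{R_i\le n\}\). Summing over \(i\), the expected total
error is at most \(CD\).

\emph{Step 2: projection.} For \(x\in[1,\infty)^d\), let
\(\kappa(x,y):=\sum_jD_jf(x)(x_j\I\{y_j\ge x_j\}-1)\). Then \(\E[\kappa(x,X_1)]=0\). Jensen's
inequality with weights \(x_j^2/\norm x^2\) gives
\begin{equation}\label{eq:kernel}
\E\norm{\kappa(x,X_1)}^p\le\norm x^{p-1}\I\{\norm x>r\},\qquad p=2,4.
\end{equation}
Put \(\kappa_n(x,y):=\kappa(x,y)\I\{\norm x\le n\}\), \(\bar\kappa(y):=\E[\kappa(X_1,y)]\), and
\(\bar\kappa_n(y):=\E[\kappa_n(X_1,y)]\). Thus \(f^\sharp=f-\bar\kappa\). Minkowski's inequality,
\eqref{eq:kernel} and Lemma~\ref{lem:basic} give
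\begin{equation}\label{eq:proj}
\norm{\bar\kappa(X_1)}_{L^p}\le Cd\,r^{-1/p}\quad(p=2,4),\qquad
\norm{(\bar\kappa-\bar\kappa_n)(X_1)}_{L^2}\le Cd\,n^{-1/2}.
\end{equation}
By Fubini's theorem, \(\bar\kappa(X_1)\) and \(\bar\kappa_n(X_1)\) are centered.

By \eqref{eq:delta}, \(\sum_iM_i\I\{R_i\le n\}\) differs from
\((n+1)^{-1}\sum_{i\ne l}\kappa_n(X_i,X_l)\) by at most \(n^{-1}\sum_iR_i\I\{r<R_i\le n\}\), whose
mean is at most \(CD\). The kernel \(\kappa_n(x,y)-\bar\kappa_n(y)\) is centered in each argument.
Hence
\[
\E\Bigl\lVert\frac1{n+1}\sum_{i\ne l}\{\kappa_n(X_i,X_l)-\bar\kappa_n(X_l)\}\Bigr\rVert^2
\le2\E\norm{\kappa_n(X_1,X_2)}^2\le2\E[R_1\I\{r<R_1\le n\}]\le CD .
\]
The remaining term is \(\frac{n-1}{n+1}\sum_l\bar\kappa_n(X_l)\). By \eqref{eq:proj}, it is within
\(Cd\) of \(\sum_l\bar\kappa(X_l)\) in \(L^2\). Adding the errors proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:taper}]
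Put \(N_n:=n\E[w(R_1/r)]\) and \(\Sigma^w:=n\E[w(R_1/r)h_\mu(G_1)]/N_n\). Since \(R_1\ge X_{11}\) and
\(\bar F_R(r)\le2d/r=2k/n\), we have \(k/(2d)\le N_n\le2k\). The identity
\(w(R_1/r)=\int_1^2w'(s)\I\{R_1>rs\}\,ds\) shows that \(\Sigma^w\) is a weighted average of the
matrices \(H_\mu(rs)\), \(1\le s\le2\). Therefore
\(\norm{\Sigma^w-\Sigma_\mu}_{\mathrm{op}}\le\eta_\mu(2k/n)=o(k^{-1/2})\).

Apply Theorem~\ref{thm:lin} to \(w(\norm x/r)\) and to
\(f(x):=w(\norm x/r)\{h_\mu(x)-\Sigma^w\}\). For both functions, \(L\) depends only on \(w\), and the
remainder is \(O_p(\log k)\). By \eqref{eq:proj}, the linearized summands have second and fourth
moments \(O(k/n)\). The denominator of \(\widetilde\Sigma_\mu\) is thus \(N_n+O_p(\sqrt k)\). Since
\(\E[f(X_1)]=0\),
\[
\sqrt k\,(\widetilde\Sigma_\mu-\Sigma_\mu)=\frac{\sqrt k}{N_n}\sum_{i=1}^nf^\sharp(X_i)+o_p(1).
\]
The leading term is centered with bounded covariance, and the fourth moments of its summands add up
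to \(O(1/k)\). Let \(Z_n\) be Gaussian with the same covariance. Lyapunov's theorem, applied along
subsequences on which the covariance converges, gives the first claim.

The same expansion holds in each block with the same \(f^\sharp\), since \(f^\sharp\) depends on the
sample size only through \(r\). Along such a subsequence, the variables
\(\sqrt k\{\vartheta(\widetilde\Sigma_\mu^{(l)})-\vartheta(\Sigma_\mu)\}\) converge to \(J\) i.i.d.\
centered normal variables with positive variance. The full-sample variable is their average up to
\(o_p(1)\). The Student limit follows from the continuous mapping theorem.
\end{proof}

\end{document}
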